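# The exact size of the veins of the Mandelbrot and Multibrot sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiozzo proved that the external angles of a principal vein of the Mandelbrot set have Hausdorff dimension equal to the core entropy divided by log 2. He conjectured the same for all veins. We prove this in every degree and sharpen it in two ways. If the angles of a segment of a vein have dimension $s>0$, then their covering number at scale $\varepsilon$ is comparable to $\varepsilon^{-s}/\log(1/\varepsilon)$. Moreover, the hyperbolic components on every vein of positive entropy obey a prime number theorem.

## 1. Introduction

### Definitions

Fix $d\ge2$. Let $\mathbb T=\mathbb R/\mathbb Z$ and $\sigma(x)=dx$, and let $M_d$ be the connectedness locus of $z^d+c$.

A *chord* $\ell$ is a pair of distinct points of $\mathbb T$, and $|\ell|$ is their distance. If $|\ell|<1/2$, then $I(\ell)$ is the short open arc between them. A chord *separates* two points if they lie in different components of $\mathbb T\setminus\ell$.

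A *root chord* of period $n\ge 2$ consists of the angles of the two parameter rays landing at the root of a hyperbolic component of period $n$. Root chords are pairwise disjoint, do not cross, and have length at most $1/(d+1)$. Their closure $\mathcal Q$ in the space of chords is the minor lamination [Th, BBS]. Its elements are called *leaves*.

The *combinatorial vein* to an angle $\theta$ is
$$V_\theta=\{m\in\mathcal Q:\theta\in I(m)\}.$$
Its leaves are nested, so they are ordered by length. A *segment* $V$ is either $V_\theta$ itself or a set
$$V_\theta(m_0)=\{m\in V_\theta:|m|<|m_0|\},\qquad m_0\in V_\theta .$$
The leaves between any two nested leaves form a segment, up to finitely many leaves. We write:

- $P(V)$ for the set of endpoints of leaves of $V$;
- $\nu_V(n)$ for the number of root chords of period $n$ in $V$;
- $\pi_V(n)=\sum_{k\le n}\nu_V(k)$;
- $N(X,\varepsilon)$ for the least number of closed arcs of length $\varepsilon$ covering $X$.

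The set $\sigma^{-1}(\theta)$ cuts $\mathbb T$ into $d$ open *sectors* $A_j=(\frac{\theta+j}d,\frac{\theta+j+1}d)$. A point whose orbit avoids $\sigma^{-1}(\theta)$ has an *itinerary*, the sequence of sectors it visits. Let $B_\theta$ be the set of points that share their itinerary with another point. The *core entropy* is
$$h(\theta)=\log d\cdot\dim_HB_\theta .$$
This agrees with the usual definitions: see [DS, Appendix] for $d=2$, and [Ga] or Section 5 below for general $d$.

### Previous results

Zakeri [Za] showed that the angles of the real slice of $M_2$ have dimension 1. Tiozzo [T1] proved $\dim_HP(V_\theta)=h(\theta)/\log 2$ along the real axis and the principal veins of $M_2$, and conjectured it for all veins. Bruin and Schleicher [BS] estimated the dimension of sets of biaccessible parameter angles. Jung [Ju, §5] treats such statements for more general pieces of $M_2$.

Core entropy is continuous [T2, DS, GT]. After partial results in [HS], Kewarth [Ke] recently proved that its local Hölder exponent is $h(\theta)/\log d$ when $h(\theta)>0$. He also showed that the entropy root of Tiozzo's spectral determinant is simple.

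### Results

**Theorem 1.** For all $d\geq 2$ and $\theta\in\mathbb T$,
$$\dim_HP(V_\theta)=h(\theta)/\log d .$$
Suppose $h(\theta)>0$, and let $\theta_0$ be an endpoint of $m_0\in V_\theta$. Then $\dim_HP(V_\theta(m_0))=h(\theta)/\log d$ if and only if $h(\theta_0)<h(\theta)$.

**Theorem 2.** Let $V$ be any segment and put $s=\dim_HP(V)$. Then the box dimension of $P(V)$ exists and equals $s$. If $s>0$, then as $\varepsilon\to0$ and $n\to\infty$,
$$N(P(V),\varepsilon)\asymp\frac{\varepsilon^{-s}}{\log(1/\varepsilon)},\qquad \pi_V(n)\asymp\frac{d^{sn}}n ,$$
with constants depending on $V$. In particular, $P(V)$ then has zero $s$-dimensional Hausdorff measure.

**Theorem 3.** Suppose $\lambda=e^{h(\theta)}>1$. There are an integer $q\ge1$ and a number $\kappa<\lambda$ such that the number of hyperbolic components of period $n$ whose wake contains $\theta$ is
$$\nu_{V_\theta}(n)=\mathbf 1_{q\mid n}\,\frac{q\lambda^n}{2n}+O(\kappa^n).$$

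**Corollary 4.** Let $v\subset M_2$ be any arc from $0$ to a point $c\in\partial M_2$, and let $h(c)$ be the core entropy of $f_c=z^2+c$. The angles of the parameter rays landing on $v$ have Hausdorff dimension $h(c)/\log2$.

If $f_c$ has a finite Hubbard tree $T_c$, with set of external angles $H_c$, this number equals $h_{top}(f_c|T_c)/\log 2=\dim_HH_c$ [T1, Proposition 6.1 and Theorem 7.1]. So Corollary 4 is Tiozzo's conjecture. Local connectivity of $M_2$ is not assumed.

**What is new.** I know of no written proof of the conjecture. However, the lower bound in it can also be deduced from Kewarth's Hölder estimate, because $h$ maps the angles of a vein onto an interval. Our proof does not use that estimate.

The main advance is Theorems 2 and 3, which a Hölder exponent cannot give. It detects neither the logarithmic factor nor the segments on which $h$ is constant. To my knowledge, Theorem 2 is new even for general segments of the real axis. On the real axis, counts like the one in Theorem 3 go back to kneading theory [MT].

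For postcritically finite $c$ of positive entropy, $H_c$ has positive finite Hausdorff measure in its dimension [Ju, §3]. By Theorem 2, the angles of the vein to $c$ therefore contain no bi-Lipschitz copy of $H_c$, although the dimensions agree.

**Example.** The parameter $c=i$, with $\theta=1/6$, lies on no principal vein. Here $\lambda^3=\lambda+2$, $s\approx0.605$ and $q=1$.

**Sources of the methods.** The graph in Section 5 is an oriented version of the graph of Thurston and Tiozzo [T2]. First-return matrices for that graph appear in [Ke], and Lemma 7.2 adapts Kewarth's simplicity argument. Horseshoes of biaccessible angles appear in [Ga]. Producing parameter leaves by pulling back dynamical leaves is in the spirit of [T1, BOT].

## 2. Itineraries and plateau maps

Fix $\theta$. Theorems 1–3 use only the following standard facts about orbit portraits. See [Mi] for $d=2$ and [EMS] for all $d$.

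**Fact 2.1.** Group the periodic angles that have an itinerary into *classes* of equal itinerary. A $\sigma$-cycle of classes with at least two elements each is called a *portrait*.

(a) All angles of a portrait have the same period $n$. The portrait consists either of $n$ classes of two angles (*primitive*), or of $n/v$ classes of $v\ge2$ angles (*satellite*).

(b) Among the chords joining two angles of one class of a portrait, there is a unique shortest one, $r$. No angle of the portrait lies in $I(r)$. The chord $r$ determines the portrait, independently of $\theta$.

(c) The chords $r$ obtained in this way are exactly the root chords in $V_\theta$.

In particular, distinct root chords in $V_\theta$ have distinct itineraries.

**Lemma 2.2.** Let $m\in V_\theta$. No iterate of an endpoint of $m$ lies in $I(m)$. The two endpoints have the same itinerary, and it does not change when $\theta$ moves within $I(m)$.

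*Proof.* The first assertion holds for root chords and passes to limits. Hence the endpoints have itineraries, and these do not depend on $\theta\in I(m)$. Each letter of an itinerary is locally constant, so equality of the two itineraries also passes from root chords to $m$. ∎

If a chord $\ell$ lies in a sector, then $\theta\notin\sigma\ell$, and $\sigma$ maps $I(\ell)$ affinely onto the component of $\mathbb T\setminus\sigma\ell$ that omits $\theta$. So if $\sigma\ell$ also lies in a sector, then
$$\text{either }\ \sigma I(\ell)=I(\sigma\ell)\text{ and }|\sigma\ell|=d|\ell|,\quad\text{or }\ \theta\in I(\sigma\ell).\tag{1}$$

Define $g_j:\mathbb T\to\mathbb T$ to equal $\sigma$ on $A_j$ and the constant $\theta$ elsewhere. This is a continuous monotone map of degree one. For a word $w=w_1\dots w_n$, put
$$g_w=g_{w_n}\circ\dots\circ g_{w_1},\qquad C_w=\{x:\sigma^{k-1}x\in A_{w_k}\text{ for }1\le k\le n\},$$
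$$E_w=\{\sigma^k\theta:\ 0\le k<n,\ \theta\in C_{w_{n-k+1}\dots w_n}\}.$$
Here $C_\emptyset=\mathbb T$, so $\theta\in E_w$. Also put $O_n=\{\sigma^k\theta:0\le k<n\}$ and $O=\bigcup_n O_n$.

**Lemma 2.3.** Let $w$ have length $n$.

(a) We have $g_w=\sigma^n$ on $\overline{C_w}$, and $C_w=g_w^{-1}(\mathbb T\setminus E_w)$. Thus $C_w$ consists of $\#E_w$ open arcs, each mapped affinely with slope $d^n$ onto a component of $\mathbb T\setminus E_w$. Outside $\overline{C_w}$, the map $g_w$ is locally constant.

(b) If a chord $\ell\subset C_w$ separates $x$ from $y$, then $\sigma^n\ell$ separates $g_wx$ from $g_wy$.

(c) If $w'\ne w$ has length $n$, then no chord in $C_w$ crosses a chord in $C_{w'}$.

(d) The fixed points of $g_w$ in $C_w$, called *repelling*, are the fixed points of $\sigma^n$ with itinerary $w^\infty$. All other fixed points lie in $E_w$. Every arc between two repelling fixed points contains a non-repelling one. If no fixed point lies on $\partial C_w$, the two kinds alternate around the circle.

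*Proof.* (a) The first claim is clear. If $x\notin C_w$, let $i$ be the last index with $g_{w_1\dots w_{i-1}}(x)\notin A_{w_i}$. Then $g_wx=\sigma^{n-i}\theta\in E_w$.

If $x\in C_w$, then none of $\sigma x,\dots,\sigma^nx$ equals $\theta$. Every point other than $\theta$ has a unique preimage under each $g_j$. So for $0\le k\le n$, the point $\sigma^{n-k}x$ is the only preimage of $g_wx$ under $g_{w_{n-k+1}\dots w_n}$. For $k<n$ this preimage is not $\theta$, so $g_wx\notin E_w$. The rest follows from monotonicity.

(b) The map $g_w$ is monotone, and each point of $C_w$ is the only preimage of its image.

(c) Apply (b) to the longest common prefix of $w$ and $w'$. Chords in different sectors do not cross.

(d) The first two claims follow from (a), and they show that there are finitely many fixed points. If there are any, take a lift $G$ of $g_w$ that fixes them. The periodic function $G(x)-x$ crosses zero upwards at fixed points in $C_w$, and downwards at fixed points outside $\overline{C_w}$. ∎

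## 3. Covering a segment

**Lemma 3.1.** Let $m,m'\in V_\theta$ with $|m'|<|m|$. Suppose their itineraries first differ at place $n$. Then $V_\theta$ contains a root chord $r$ of period dividing $n$ with $|m'|<|r|\le|m|$.

*Proof.* The two leaves have no common endpoint, because their itineraries differ. In real coordinates, write $m=\{a,b\}$ and $m'=\{a',b'\}$ with $a<a'<b'<b$.

Choose $\theta'\in(a',b')$ such that $(a',\theta']$ contains no fixed point of $\sigma^n$. In this proof we use the sectors defined by $\theta'$. By Lemma 2.2, this does not change the two itineraries. Let them begin with $w=uj$ and $uj'$ respectively, where $j\ne j'$.

The arc $g_u([a',b'])$ has its endpoints outside $A_j$, and it misses the point $g_u(a)\in A_j$. Hence it misses $A_j$. So $g_w$ has a lift $G$ equal to $\theta'$ on $[a',b']$. Since $\sigma^na$ and $\sigma^nb$ lie outside $(a,b)$, monotonicity gives $G(a)\le a$ and $G(b)\ge b$.

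Let $\alpha$ be the largest fixed point of $G$ in $[a,a']$. Then $G(x)>x$ on $(\alpha,a']$, so $G$ is not locally constant at $\alpha$. Therefore $\alpha\in\overline{C_w}$ and $\sigma^n\alpha=\alpha$. If $\alpha$ were on $\partial C_w$, its orbit would contain $\theta'$, which is not fixed by $\sigma^n$. So $\alpha\in C_w$.

In the same way there is a fixed point $\beta\in(b',b]\cap C_w$. The angles $\alpha$ and $\beta$ have itinerary $w^\infty$, so they lie in one class of a portrait. Its root chord $r$ has period dividing $n$, and it satisfies $|r|\le|m|$ and $\theta'\in I(r)$.

The angle $a'$ is not in this portrait. Indeed, counting letters shows that $uj'$ is not a cyclic rotation of $uj$. So $r$ has no endpoint in $[a',\theta']$, and hence $a'\in I(r)$. Since $r$ and $m'$ do not cross, $I(m')\subsetneq I(r)$. In particular $r\in V_\theta$. ∎

**Proposition 3.2.** Let $V$ be a segment, and let $\mathcal W_n$ be the set of length-$n$ prefixes of the itineraries of its leaves. Then
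$$\#\mathcal W_n\le1+\pi_V(n),\tag{2}$$
$$\max_{k\le n}\nu_V(k)\le N(P(V),d^{-n})\le\sum_{j=1}^n\bigl(1+\pi_V(j)\bigr).\tag{3}$$

*Proof.* For $m\in V$, count the root chords $r\in V$ of period at most $n$ with $|r|\le|m|$. By Lemma 3.1, this count determines the first $n$ letters of the itinerary of $m$. This proves (2).

Distinct angles of period $k\le n$ are more than $d^{-n}$ apart. This gives the lower bound in (3).

By Lemma 2.3(a), $P(V)$ is covered by $\sum_{w\in\mathcal W_n}\#E_w$ arcs of length at most $d^{-n}$. Fix $0\le k<n$. A word $w\in\mathcal W_n$ with $\theta\in C_{w_{n-k+1}\dots w_n}$ is determined by its first $n-k$ letters. So the sum is at most $\sum_{k<n}\#\mathcal W_{n-k}$, and (2) applies. ∎

## 4. From hyperbolic components to Cantor sets

**Proposition 4.1.** Let $V$ be a segment. If $\nu_V(n)/n^2-3n\ge2$, then
$$\dim_HP(V)\ge\frac{\log(\nu_V(n)/n^2-3n)}{n\log d}.$$

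*Proof.* Write $V=\{m\in V_\theta:|m|<t\}$, with $t=|m_0|$ or $t=1/2$.

**Step 1: a horseshoe.** Each root chord of period $n$ in $V$ has an itinerary $w^\infty$ with $|w|=n$. The word $w$ determines the chord, which we call $r_w$. By Lemma 2.3(d), $r_w$ separates two fixed points of $g_w$ lying in $E_w\subset O_n$. By pigeonhole, the same two points $x,y$ work for a set $W_0$ of at least $\nu_V(n)/n^2$ words.

Let $L^1,L^2$ be the components of $\mathbb T\setminus\{x,y\}$. For $w\in W_0$, the map $g_w$ sends each $\overline{L^i}$ onto itself. The set $C_w$ lies in $L^1\cup L^2$ and meets both arcs. Let $J_w^i$ be the smallest closed subarc of $\overline{L^i}$ containing $C_w\cap L^i$.

For $w'\in W_0\setminus\{w\}$, the interior of $J^i_w$ contains no point of $C_{w'}$. Otherwise, joining that point to a point of $C_{w'}\cap L^{3-i}$ would contradict Lemma 2.3(c). Hence the arcs $J^i_w$ have pairwise disjoint interiors, and each point lies in at most two of them.

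Discard the words $w$ for which $J^1_w\cup J^2_w$ meets $O_n$. There are at most $2n$ of these. Call the remaining set $W_1$.

For $w,w'\in W_1$, the arc $J^i_{w'}$ misses $E_w$. So $g_w^{-1}(J^i_{w'})$ is a compact arc in $C_w\cap L^i\subset J^i_w$, and $\sigma^n$ maps it affinely onto $J^i_{w'}$. Therefore, for each $\omega=\omega_1\omega_2\ldots\in W_1^{\mathbb N}$, the nested arcs $g_{\omega_1\dots\omega_k}^{-1}(J^i_{\omega_{k+1}})$ shrink to a point $a^i(\omega)$ with itinerary $\omega$. Conversely, any point of $L^i$ with itinerary $\omega$ lies in all these arcs. Thus the chord
$$\ell(\omega)=\{a^1(\omega),a^2(\omega)\}$$
consists of *all* points with itinerary $\omega$. It depends continuously on $\omega$, and $\ell(w^\infty)=r_w$.

If $\omega$ and $\omega'$ first differ at place $k+1$, then $|a^1(\omega)-a^1(\omega')|\asymp d^{-nk}$. The upper bound comes from the nested arcs. For the lower bound, the $\sigma^{nk}$-images lie in different members of a fixed finite family of disjoint compact arcs. Consequently,
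$$\dim_Ha^1(W^{\mathbb N})=\frac{\log\#W}{n\log d}\qquad\text{for }\emptyset\neq W\subset W_1.\tag{4}$$

**Step 2: the shortest chord.** Let
$$\Lambda=\{\sigma^j\ell(\omega):0\le j<n,\ \omega\in W_1^{\mathbb N}\}.$$
Because $\sigma$ is injective on sectors, $\Lambda$ is a compact set of chords, and each of them consists of all points with its itinerary. So distinct chords of $\Lambda$ do not cross, by Lemma 2.3(c). Also $\sigma\Lambda=\Lambda$.

Let $m_*$ be a shortest chord of $\Lambda$. It is the image of a chord that is at least as long, so (1) gives $\theta\in I(m_*)$. Two non-crossing chords of equal length whose short arcs contain $\theta$ coincide. Hence $m_*$ is unique.

If $\sigma^j\ell(\omega)=m_*$ with $0\le j<n$, then $\omega_2$ is determined by $j$ and the itinerary of $m_*$. Remove these at most $n$ words from $W_1$. The remaining set $W_2$ has at least $\nu_V(n)/n^2-3n$ elements.

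We have $|m_*|\le|r_w|<t$ for $w\in W_1$. By compactness, there is $\delta\in(|m_*|,t)$ such that
$$|\sigma^j\ell(\omega)|>\delta\quad\text{whenever }\omega_2\in W_2\text{ and }0\le j<n.\tag{5}$$

**Step 3: producing leaves.** Write $m_*=\sigma^{j_*}\ell(\omega^*)$. Choose a nonempty finite prefix $u_*$ of $\omega^*$ such that $|\sigma^{j_*}\ell(\omega)|<\delta$ for every $\omega$ beginning with $u_*$. Fix $e\in W_2$ and put $u=eu_*$. Let $L$ be the length of $u$ in the original alphabet of sectors.

Given $\xi\in W_2^{\mathbb N}$, consider the periodic sequences $\omega^{(i)}=(u\xi_1\dots\xi_i)^\infty$. The chords $\sigma^k\ell(\omega^{(i)})$ with $0\le k<L+ni$ are the classes of a portrait. By Fact 2.1, the shortest of them is a root chord $r_i\in V_\theta$. The choice of $u_*$ gives $|r_i|<\delta$.

For $L\le k<L+ni$ these chords are longer than $\delta$. This follows from (5), because each letter $\xi_a$ is followed by $\xi_{a+1}$ or by $e$. So $r_i=\sigma^{k_i}\ell(\omega^{(i)})$ with $k_i<L$.

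Along a subsequence, $k_i=k$ is constant and $r_i\to m=\sigma^k\ell(u\xi)$. Then $m\in\mathcal Q$, $|m|\le\delta<t$ and $\theta\in\overline{I(m)}$. Moreover $\theta\notin m$, since $m\in\sigma\Lambda$. Thus $m\in V$, and $\sigma^{L-k}m=\ell(\xi)$.

We have shown that $a^1(W_2^{\mathbb N})\subset\bigcup_{k\le L}\sigma^kP(V)$. Since $\sigma$ is Lipschitz, (4) completes the proof. ∎

The sequences $1+\nu_V(n)$ and $1+\pi_V(n)$ have the same upper exponential growth rate. Proposition 4.1 bounds the Hausdorff dimension from below in terms of this rate, and (3) bounds the upper box dimension from above. Hence, for every segment,
$$\dim_HP(V)=\dim_{\rm box}P(V)=\limsup_{n\to\infty}\frac{\log(1+\pi_V(n))}{n\log d}.\tag{6}$$

## 5. A trace formula

The *weight* of a root chord is the number of ordered pairs of distinct angles lying in a common class of its portrait. For period $k$, the weight is $2k$ in the primitive case and $k(v-1)$ in the satellite case.

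Let $Z_V(n)$ be the total weight of the root chords in $V$ whose period divides $n$. Write $Z_\theta=Z_{V_\theta}$. Then
$$n\,\nu_V(n)\le Z_V(n)\le2n^2\pi_V(n).\tag{7}$$
Put $\lambda=\max(1,\limsup Z_\theta(n)^{1/n})$. By (6) and (7),
$$\dim_HP(V_\theta)=\log\lambda/\log d.\tag{8}$$
Proposition 5.4 will show that $\lambda=e^{h(\theta)}$.

Let $\Gamma$ be the directed graph whose vertices are the ordered pairs $(x,y)$ of distinct points of $O$. It has an edge labelled $j$ from $(x,y)$ to $(g_jx,g_jy)$ whenever $g_jx\ne g_jy$.

If $x$ and $y$ lie in different sectors, the vertex *splits*: its two children are $(\sigma x,\theta)$ and $(\theta,\sigma y)$. Otherwise its only child is $(\sigma x,\sigma y)$. Paths from $(x,y)$ correspond to words $w$ with $g_wx\ne g_wy$. Let $T_n$ be the number of closed paths of length $n$ with a marked starting vertex.

Call a word $w$ *exceptional* if $g_w$ has a fixed point in $O\cap\overline{C_w}$.

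**Lemma 5.1.** $T_n=Z_\theta(n)+O(1)$.

*Proof.* Let $k(w)$ and $k'(w)$ be the numbers of fixed points of $g_w$ in $C_w$ and in $O$, respectively. Then
$$Z_\theta(n)=\sum_{|w|=n}k(w)(k(w)-1),\qquad T_n=\sum_{|w|=n}k'(w)(k'(w)-1).$$
If $w$ is not exceptional, then $k(w)=k'(w)$ by Lemma 2.3(d).

A fixed point in $\overline{C_w}$ is $\sigma$-periodic, so for irrational $\theta$ no word is exceptional. For rational $\theta$, the set $O$ is finite. Each point lies in at most two of the sets $\overline{C_w}$ with $|w|=n$, so at most $2\#O$ words of each length are exceptional. For these words $k'(w)\le\#O$. Also $k(w)\le\#E_w\le\#O$, because each arc of $C_w$ contains at most one fixed point of $\sigma^n$. ∎

**Lemma 5.2.** For every $\rho>1$ there are a finite set $F$ of vertices and a constant $C$ with the following properties.

(a) From each vertex there start at most $C\rho^n$ paths of length $n$ whose interior vertices avoid $F$.

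(b) At most $Cn^2\rho^n$ closed paths of length $n$ avoid $F$.

*Proof.* For rational $\theta$, let $F$ be the set of all vertices. Otherwise, identify $(\sigma^i\theta,\sigma^j\theta)$ with $(i,j)$. Choose $K$ with $(K+1)^{1/K}\le\rho$, and let $F=\{(i,j):i,j\le K\}$.

At a splitting vertex, call the edge that resets the larger index to $0$ *short*. A path from a given vertex is determined by its length and the times of its short edges. If short edges are taken at times $t<t'$, then after the second one both indices are at most $t'-t$. So, as long as a path avoids $F$, it takes at most one short edge in any $K$ consecutive steps. This gives (a), with the bound $2(K+1)^{\lceil n/K\rceil}$.

No word is exceptional, so a closed path labelled $w$ starts in $E_w\times E_w$. This leaves at most $n^2$ starting vertices and gives (b). ∎

Let $R(z)$ be the $F\times F$ matrix whose $(u,v)$ entry is $\sum z^{\rm length}$, summed over the first-return paths to $F$ that go from $u$ to $v$. It is holomorphic for $|z|<1/\rho$. Put $D(z)=\det(I-R(z))$.

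Let $T_n^F$ count the closed paths of length $n$ that meet $F$. Cut such a path at its visits to $F$. The marked point lies in exactly one of the pieces, so
$$\sum_nT^F_nz^n=\sum_{k\ge0}\operatorname{tr}\bigl(zR'(z)R(z)^k\bigr)=-\frac{zD'(z)}{D(z)}.\tag{9}$$

**Proposition 5.3.** Let $1<\rho<\kappa$. Then
$$Z_\theta(n)=\sum_\mu\mu^n+O(\kappa^n),$$
where $1/\mu$ runs over the finitely many zeros of $D$ in $|z|<1/\kappa$, with multiplicity.

*Proof.* For each zero $1/\mu$ in $|z|\le1/\kappa$, subtract $\mu z/(1-\mu z)$ from (9). The result is holomorphic near that closed disc, so its coefficients are $O(\kappa^n)$. Now apply Lemmas 5.1 and 5.2(b). ∎

By (9) and Lemma 5.1, $D$ has no zero in $|z|<1/\max(\lambda,\rho)$. So $(I-R)^{-1}$ is holomorphic in that disc. For a vertex $v$, put
$$G_z(v)=\sum_{\text{paths from }v}z^{\rm length}.$$
Cut each path at its visits to $F$, use Lemma 5.2(a) for the first and last pieces, and let $\rho\to1$. This gives
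$$G_z(v)<\infty\qquad\text{for }0<z<1/\lambda.\tag{10}$$

**Proposition 5.4.** $\lambda=e^{h(\theta)}$.

*Proof.* Lemma 2.2 gives $P(V_\theta)\subset B_\theta$. By (8), it remains to prove that $\dim_HB_\theta\le\log\lambda/\log d$.

Let $\ell$ be a chord whose endpoints have the same itinerary. Lengths cannot grow forever, so by (1) we have $\theta\in I(\sigma^k\ell)$ for infinitely many $k$. Let $k<k'$ be consecutive such times. Then $\sigma^{k'-k}$ maps $I(\sigma^k\ell)$ onto the long arc of $\sigma^{k'}\ell$. Hence $\sigma^{k'}\ell$ separates $\theta$ from $\sigma^{k'-k}\theta$. By Lemma 2.3(b), its itinerary labels an infinite path in $\Gamma$.

Let $Y_v$ be the set of points whose itinerary labels a path from $v$. We have shown that $B_\theta\subset\bigcup_{k,v}\sigma^{-k}Y_v$, a countable union. By (10) and Lemma 2.3(a), for every $\kappa>\lambda$ the set $Y_v$ is covered by $O(n\kappa^n)$ arcs of length $d^{-n}$. So $\dim_HY_v\le\log\lambda/\log d$. ∎

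Together with (8), this proves the first assertion of Theorem 1.

## 6. Proof of Theorem 2

The assertion about box dimension is (6). Assume $s>0$ and put $\tau=d^s$. By (6) and (7), $\limsup Z_V(n)^{1/n}=\tau$.

Suppose $V=V_\theta(m_0)$, and let $\theta_0\in m_0$. The root chords of $V_\theta\setminus V$ are those with $I(r)\supset I(m_0)$. Since leaves do not cross, these are exactly the root chords of $V_{\theta_0}$, together with at most one root chord ending at $\theta_0$. Hence
$$Z_V(n)=Z_\theta(n)-Z_{\theta_0}(n)+O(1).\tag{11}$$

Fix $\kappa\in(1,\tau)$. For either kind of segment, Proposition 5.3 now gives
$$Z_V(n)=\sum_\mu c_\mu\mu^n+O(\kappa^n).$$
The sum is over finitely many distinct $\mu$ with $|\mu|>\kappa$, and the $c_\mu$ are nonzero integers. It is nonempty because $\kappa<\tau$.

Let $\tau'$ be the largest $|\mu|$, and put $f(n)=\sum_{|\mu|=\tau'}c_\mu(\mu/\tau')^n$. This sequence is bounded, and it is not identically zero by the Vandermonde determinant. The return times of a torus rotation to a neighbourhood of the identity have bounded gaps. So $|f|$ is bounded away from zero on a set $S\subset\mathbb N$ with bounded gaps. It follows that $\tau'=\tau$, that $Z_V(n)=O(\tau^n)$, and that $Z_V(n)\asymp\tau^n$ for large $n\in S$.

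By (7), $\nu_V(n)=O(\tau^n/n)$, and hence $\pi_V(n)=O(\tau^n/n)$. Then (3) gives $N(P(V),d^{-n})=O(\tau^n/n)$.

For the lower bounds we isolate the primitive chords. A satellite root chord of period $n$ has an itinerary of some period $j\le n/2$. It is therefore determined by an element of $\mathcal W_j$. By (2), there are $O(\tau^{n/2})$ such chords in $V$. There are also $O(\tau^{n/2})$ root chords whose period is a proper divisor of $n$. All of these have weight at most $2n^2$, and every other chord counted by $Z_V(n)$ has weight $2n$. Thus
$$Z_V(n)=2n\,\nu_V(n)+O(n^2\tau^{n/2}).\tag{12}$$
So $\nu_V(n)\asymp\tau^n/n$ for large $n\in S$. Since $S$ has bounded gaps, the lower bound for $\pi_V(n)$ follows, and (3) gives the lower bound for $N(P(V),d^{-n})$. Monotonicity in $\varepsilon$ handles the remaining scales.

Finally, $\varepsilon^sN(P(V),\varepsilon)\to0$, so the $s$-dimensional Hausdorff measure vanishes. ∎

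## 7. The prime number theorem

Assume $\lambda>1$. Fix $\rho\in(1,\lambda)$ and a set $F$ as in Lemma 5.2.

The matrix $R$ is block triangular, with one diagonal block $R_X$ for each strongly connected component $X$ of $\Gamma$ that meets $F$. So $D=\prod_XD_X$, where $D_X=\det(I-R_X)$. Formula (9) holds for each $X$ separately.

Call $X$ *dominant* if $D_X$ has a zero on $|z|=1/\lambda$. By Proposition 5.3, a dominant component exists. By (9), its closed paths have upper growth rate $\lambda$. We will show that it is unique.

**Lemma 7.1.** Of any two dominant components, one can be reached from the other.

*Proof.* If a closed path has a non-exceptional label $w$, then the repelling fixed points of $g_w$ form a class of a portrait. Call the path *good* if no cyclic rotation of $w$ is exceptional and this portrait is primitive. By the proofs of Lemma 5.1 and (12), only $O(n^2\lambda^{n/2})$ closed paths of length $n$ are not good. So each dominant component contains a good closed path.

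Let $\gamma,\gamma'$ be good closed paths whose portraits have root chords $r,r'$, with $|r'|\le|r|$. We find a path from $\gamma$ to $\gamma'$.

Let $w$ be the label of $\gamma$. Both coordinates of the initial vertex lie outside $C_w$, so each is reset to $\theta$ somewhere along $\gamma$. Thus $\gamma$ passes through vertices $(\theta,y)$ and $(x,\theta)$.

By Lemma 2.3(b) and (d), the two coordinates of each vertex of $\gamma$ are separated by a class of its portrait. This portrait misses $I(r)$. It also misses $O$, because $\gamma$ is good. Since $\theta\in I(r)$, we get $x,y\notin\overline{I(r)}$. Hence $r'$ separates $\theta$ from both $x$ and $y$.

Rotate $\gamma'$ so that $(w')^\infty$ is the itinerary of $r'$, where $w'$ is its label. The map $g_{w'}$ has exactly four fixed points. Two are the endpoints of $r'$. The other two are the coordinates of the initial vertex $v'$ of $\gamma'$. These lie in different components of $\mathbb T\setminus r'$, and $g_{w'}$ is constant near each of them.

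Every point of either component therefore converges under iteration to the fixed point in that component, and eventually lands on it. So, for large $k$, the word $(w')^k$ leads from one of $(\theta,y)$ and $(x,\theta)$ to $v'$. ∎

**Lemma 7.2.** There is only one dominant component.

*Proof.* Suppose not. By Lemma 7.1, there are distinct dominant components $X_1,X_2$ with a path from $v_1\in X_1\cap F$ to $v_2\in X_2$. Take a shortest such path, and let $a$ be its length. All asymptotics below are as $z\uparrow1/\lambda$.

Since $D_{X_1}$ has a zero on $|z|=1/\lambda$, the series $\sum_kR_{X_1}(1/\lambda)^k$ diverges. By irreducibility, the generating function $L_z$ of closed paths based at $v_1$ tends to infinity. No path leads from $v_2$ back to $v_1$, so $G_z(v_1)\ge L_zz^aG_z(v_2)$. Hence $G_z(v_1)/G_z(v_2)\to\infty$.

The function
$$G_z(x,y)=\sum_wz^{|w|}\,\mathbf 1[g_wx\ne g_wy]$$
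is symmetric and satisfies the triangle inequality. So
$$x\approx y\iff G_z(x,y)=O(G_z(v_2))$$
defines an equivalence relation on $O$. Call a vertex *small* if its coordinates are equivalent, and *large* otherwise. Then $v_2$ is small and $v_1$ is large.

Children of small vertices are small. Lemma 5.2(a) and the finiteness of $F$ therefore give the uniform bound
$$\sup_{u\text{ small}}G_z(u)=O(G_z(v_2)).\tag{13}$$
They also give a cyclic structure. First, $x\approx y$ implies $\sigma x\approx\sigma y$; at a splitting vertex, both images are equivalent to $\theta$. Next, some descendant of $v_2$ splits, so there is a least $p\ge1$ with $\sigma^p\theta\approx\theta$. It follows that $\sigma^i\theta\approx\sigma^j\theta$ if and only if $i\equiv j\pmod p$. Call $i\bmod p$ the *type* of $\sigma^i\theta$. Large vertices exist, so $p\ge2$.

For $i\not\equiv-1$, all points of type $i$ lie in one sector. Otherwise one of them would have its image equivalent to $\theta$. So a small vertex can split only if its coordinates have type $-1$. A path from $v_2$ thus meets at most one splitting vertex in any $p$ consecutive steps. Since $X_2$ is dominant,
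$$\lambda\le2^{1/p}.$$

Now consider a large vertex with types $(i,j)$. Call it a *fork* if $i,j\not\equiv-1$ and the sectors of these two types differ. This property depends only on $(i,j)$. A fork has two large children, each with a coordinate equal to $\theta$. Any other large vertex has exactly one large child, and its types are $(i+1,j+1)$.

Let $u_0$ be a large vertex with a coordinate equal to $\theta$. Follow the unique large children $u_1,u_2,\dots$ until a fork appears. If none ever appeared, (13) would give
$$G_z(u_0)\le\sum_{k\geq 0}z^k\Bigl(1+\sup_{u\text{ small}}G_z(u)\Bigr)=O(G_z(v_2)),$$
which is impossible because $u_0$ is large. Types repeat with period $p$, so one of $u_0,\dots,u_{p-1}$ is a fork. It cannot be $u_{p-1}$, which has a coordinate of type $-1$.

So within $p-1$ steps, $u_0$ branches into two large vertices that again have a coordinate $\theta$. Starting from $(\theta,\sigma\theta)$, we get at least $2^k$ paths of length $k(p-1)$. By (10), $\lambda\ge2^{1/(p-1)}$. This contradicts $\lambda\le2^{1/p}$. ∎

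**Proof of Theorem 3.** Let $X$ be the dominant component. Let $q$ be the greatest common divisor of the lengths of its closed paths that meet $F$.

For $0<z<1/\rho$, the matrix $R_X(z)$ is nonnegative and irreducible. Its Perron eigenvalue is less than 1 for $z<1/\lambda$, because $D_X$ has no zero there. By dominance it equals 1 at $z=1/\lambda$. This eigenvalue is simple and has positive derivative in $z$. So $1/\lambda$ is a simple zero of $D_X$.

Suppose $D_X(\zeta/\lambda)=0$ with $|\zeta|=1$. By Wielandt's equality case of the Perron–Frobenius theorem,
$$R_X(\zeta/\lambda)=\Delta R_X(1/\lambda)\Delta^{-1}$$
for a diagonal unitary matrix $\Delta$. Hence $\zeta^k=\Delta_u/\Delta_v$ for every first-return path of length $k$ from $u$ to $v$. Multiplying around closed paths gives $\zeta^q=1$.

Conversely, (9) shows that $D_X$ is a power series in $z^q$. So the zeros of $D$ on $|z|=1/\lambda$ are exactly the points $\zeta/\lambda$ with $\zeta^q=1$, and all are simple. Proposition 5.3 gives
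$$Z_\theta(n)=\mathbf 1_{q\mid n}\,q\lambda^n+O(\kappa^n)\quad\text{for some }\kappa\in(1,\lambda).\tag{14}$$
The theorem now follows from (12), after increasing $\kappa$ if necessary. ∎

**End of the proof of Theorem 1.** Let $V=V_\theta(m_0)$. By (11), $h(\theta_0)\le h(\theta)$.

If the inequality is strict, then (11) shows that $Z_V$ has upper growth rate $\lambda$. By (6) and (7), $\dim_HP(V)=h(\theta)/\log d$.

If $h(\theta_0)=h(\theta)$, then (11) and (14) give $Z_V(n)=f(n)\lambda^n+O(\kappa^n)$, where $\kappa<\lambda$ and $f$ is periodic with mean zero. Since $Z_V\ge0$, we have $f\ge0$, and so $f=0$. Hence $\dim_HP(V)<h(\theta)/\log d$. ∎

## 8. Actual veins: proof of Corollary 4

Let $d=2$. We use the following known results.

1. Parameter rays that land together have angles in the same leaf or finite polygon of $\mathcal Q$. Conversely, by Yoccoz's theorem, the two rays of a leaf land together unless its angles are infinitely renormalizable [T1, Theorem 3.2].
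2. The infinitely renormalizable angles have Hausdorff dimension zero [BS].
3. Each of the countably many gaps of $\mathcal Q$ is a finite polygon or belongs to a hyperbolic component. Only finitely many leaves end at any angle [Th].
4. The angles on the gap of a hyperbolic component have dimension zero. This is [BuS] for the main cardioid, and the general case follows by Douady's tuning substitution [Do].
5. If $c$ lies in the impression of the parameter ray $\theta$, then $h(c)=h(\theta)$ [DS, Ju].

Choose $\theta$ as in (5), and let $\Theta$ be the set of angles of rays landing on $v$. By Theorem 1, it suffices to show that $\Theta$ and $P(V_\theta)$ differ by sets of dimension zero.

Suppose the two rays of a leaf $m\in V_\theta$ land together. They cut the plane into two parts. One contains $0$, and the closure of the other contains the impression of $\theta$. So $v$ passes through their landing point. By (1) and (2), $P(V_\theta)\setminus\Theta$ has dimension zero.

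Conversely, let $\phi\in\Theta\setminus P(V_\theta)$. By (1), (3) and (4), after discarding a set of dimension zero we may assume that:

- $\phi\ne\theta$, and no leaf joins $\phi$ to $\theta$;
- $\phi$ is not on the boundary of a gap;
- the ray $\phi$ does not land at a root.

Let $J=\overline{I(m)}$ if $\phi$ is an endpoint of a leaf $m$, and $J=\{\phi\}$ otherwise. Then $\theta\notin J$. Since $\phi$ is on no gap, there are leaves $m'$ with $I(m')\supset J$ and $I(m')$ arbitrarily close to $J$. Root chords are dense in $\mathcal Q$, so some root chord $r$ satisfies $\phi\in I(r)$ and $\theta\notin\overline{I(r)}$.

The ray $\phi$ lands on $v$ inside the open wake of $r$. The arc $v$ starts outside this wake and can cross its boundary only at the root, which it visits only once. So $v$ ends inside the open wake. But $c$ lies in the impression of $\theta$, and this forces $\theta\in\overline{I(r)}$, a contradiction. Hence $\Theta\setminus P(V_\theta)$ has dimension zero. ∎

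## References

[BBS] S. Bhattacharya, A. Blokh, D. Schleicher, *Unicritical laminations*, arXiv:2101.08101.

[BOT] A. Blokh, L. Oversteegen, V. Timorin, *Dynamical generation of parameter laminations*, arXiv:1904.08281.

[BS] H. Bruin, D. Schleicher, *Hausdorff dimension of biaccessible angles for quadratic polynomials*, Fund. Math. 238 (2017).

[BuS] S. Bullett, P. Sentenac, *Ordered orbits of the shift, square roots, and the devil's staircase*, Math. Proc. Cambridge Philos. Soc. 115 (1994).

[Do] A. Douady, *Algorithms for computing angles in the Mandelbrot set*, in Chaotic Dynamics and Fractals, Academic Press, 1986.

[DS] D. Dudko, D. Schleicher, *Core entropy of quadratic polynomials*, with an appendix by W. Jung, Arnold Math. J. 6 (2020).

[EMS] D. Eberlein, S. Mukherjee, D. Schleicher, *Rational parameter rays of the Multibrot sets*, arXiv:1410.6729.

[Ga] Y. Gao, *Continuity of biaccessibility dimension for polynomials*, arXiv:2610.22870.

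[GT] Y. Gao, G. Tiozzo, *The core entropy for polynomials of higher degree*, J. Eur. Math. Soc. 24 (2022).

[HS] M. Hassler, D. Schleicher, *Hölder continuity of core entropy for non-recurrent quadratic polynomials*, arXiv:2403.18109.

[Ju] W. Jung, *Core entropy and biaccessibility of quadratic polynomials*, arXiv:1401.4792.

[Ke] J. Kewarth, *The local Hölder exponent of core entropy*, arXiv:2611.36712.

[Mi] J. Milnor, *Periodic orbits, external rays and the Mandelbrot set: an expository account*, Astérisque 261 (2000).

[MT] J. Milnor, W. Thurston, *On iterated maps of the interval*, Lecture Notes in Math. 1342, Springer, 1988.

[Th] W. Thurston, *On the geometry and dynamics of iterated rational maps*, with an appendix by D. Schleicher, in Complex Dynamics: Families and Friends, A K Peters, 2009.

[T1] G. Tiozzo, *Topological entropy of quadratic polynomials and dimension of sections of the Mandelbrot set*, Adv. Math. 273 (2015). Numbering follows arXiv:1305.3542.

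[T2] G. Tiozzo, *Continuity of core entropy of quadratic polynomials*, Invent. Math. 203 (2016).

[Za] S. Zakeri, *External rays and the real slice of the Mandelbrot set*, Ergodic Theory Dynam. Systems 23 (2003).
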